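\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Energy exchange between a fluid and several scalar fields at a degenerate minimum of the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider flat Friedmann-Robertson-Walker (FRW) models in which any number of scalar fields are nonminimally coupled to a perfect fluid with barotropic index $\gamma$. We ask which component dominates as the fields settle at a zero minimum of the potential, assumed only to be of finite type. If at least one field is massive and $\gamma>1$, we prove that the fields dominate outside a closed set of measure zero, however degenerate the other directions are. If the potential vanishes to order $m$ and $\gamma>2m/(m+2)$, we deduce from Gromov's non-squeezing theorem that the fluid can dominate only on a meagre set. This is the exact threshold for a class of potentials that contains all convex ones: below it the fluid dominates for every solution. An explicit polynomial shows that outside this class the order does not determine the threshold.
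\end{abstract}

\section{Introduction}

A scalar field oscillating in a potential $V\propto\phi^{m}$ is expected to dilute like a fluid with index
\begin{equation}
\gamma_m=\frac{2m}{m+2},\label{gm}
\end{equation}
by the virial argument of Turner \cite{turner}. Rigorous results on such oscillations were obtained by Rendall \cite{rendall}. Giamb\`o and Miritzis \cite{gm} treated one field coupled to a fluid, as in the conformal frame of $f(R)$ gravity. They proved that at a nondegenerate zero minimum the fluid dominates if $\gamma<1$, while for $\gamma>1$ the field dominates with at most one exceptional solution. They also suggested that the sign of the pressure decides at degenerate minima. Alho, Hell and Uggla \cite{ahu} showed that for one \emph{uncoupled} field with a monomial potential the threshold is $\gamma_m$, and that the ratio of the energies converges when $\gamma=\gamma_m$. Among later works we mention \cite{fl} for stability with general coupling functions, \cite{gmp} for negatively curved models, \cite{abm} for monomial potentials interacting with a fluid, and \cite{fhj,lm,lkm} for averaging theorems.

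The results on energy dominance in these papers concern one field, whose motion without friction is periodic. Several fields coupled to matter arise in tensor-multi-scalar gravity \cite{def}, and several oscillating fields are common in models of reheating, where virial relations are combined with simulations \cite{afmt}. At a degenerate minimum such fields oscillate on different time scales and may move chaotically, so there is no phase over which to average. A virial inequality still limits how \emph{slowly} their energy can decay. For the fields to dominate, however, one must show that it does not decay too \emph{quickly}. This could happen if the energy passed into the flattest directions, which dilute fastest.

In this paper we allow any number $d$ of fields, any smooth coupling and any smooth minimum of finite type. We write $m$ for the lowest degree in the Taylor series of $V$ and $\epsilon/\rho$ for the ratio of the scalar to the fluid energy. Section \ref{sec:model} contains the equations and the virial estimate. In Section \ref{sec:dom} we prove the following.
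\begin{enumerate}
\item For every such potential, $\epsilon/\rho$ is unbounded on a residual set of solutions if $\gamma>\gamma_m$. Above a second explicit threshold it tends to infinity almost everywhere (Theorem \ref{thm:any}).
\item If the Hessian is not zero and $\gamma>1$, then $\epsilon/\rho\to\infty$ on an open set of full measure (Theorem \ref{thm:massive}).
\item For convex potentials, and for several other classes, $\gamma_m$ is the exact threshold. At and above it, the energy of the fields decays at exactly Turner's rate on a dense set (Theorem \ref{thm:sharp}). This can fail for other potentials (Proposition \ref{prop:ex}).
\end{enumerate}
For smooth potentials, Theorems \ref{thm:massive} and \ref{thm:sharp} contain the theorem of \cite{gm} as the case $d=1$, $m=2$.

Several of our tools are borrowed. The Hamiltonian form of FRW dynamics and its Liouville measure are discussed in \cite{ghs,rc}. Kuksin \cite{kuksin} used non-squeezing as an obstruction to asymptotic stability in Hamiltonian PDEs, and Irie \cite{irie} related the capacity of a cotangent disc bundle to the width of its base. Normal forms that freeze the energy of fast modes appear in \cite{bgg}. Our Lyapunov function is of the kind used for damped gradient systems under flatness conditions \cite{adr}. We know of no earlier use of non-squeezing to decide which component dominates a cosmological model.

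\section{Flat FRW with several fields and an arbitrary minimum}\label{sec:model}

Let $\phi\in\R^d$ and $y=\dot\phi$. The fluid has density $\rho>0$ and pressure $(\gamma-1)\rho$, with $0<\gamma\le2$, and is coupled to the fields through a function $\beta(\phi)$. In units with $8\pi G=c=1$, expanding flat models obey
\begin{equation}
\begin{aligned}
\dot\phi&=y, & \dot y&=-3Hy-\nabla V+\rho\nabla\beta,\\
\dot\rho&=-\rho\,(3\gamma H+y\cdot\nabla\beta),\qquad & \dot H&=-\tfrac12|y|^2-\tfrac\gamma2\rho,
\end{aligned}\label{sys}
\end{equation}
with $H=\dot a/a>0$ and the constraint
\begin{equation}
3H^2=E:=\epsilon+\rho,\qquad \epsilon=\tfrac12|y|^2+V(\phi).\label{con}
\end{equation}
The model of \cite{gm} has $d=1$ and $\beta=(4-3\gamma)\phi/\sqrt6$. We make the following assumption throughout.

\begin{assumption}\label{ass}
$V$ and $\beta$ are $C^\infty$ near the origin, and $V(0)=\beta(0)=0$. The minimum is of finite type: $V(\phi)\ge c|\phi|^M$ near the origin, for some $c>0$ and some integer $M$.
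\end{assumption}

By the \L ojasiewicz inequality this covers every isolated zero minimum of an analytic potential. The lowest degree $m$ in the Taylor series of $V$ is called the \emph{order} of $V$. Thus $m=2$ exactly when some direction is massive.

Fix a small closed ball $U$ about the origin and a small $E_0<\min_{\partial U}V$. Since $E$ decreases, the open set
\[
\B=\{(\phi,y,\rho):\ \phi\in\operatorname{int}U,\ \rho>0,\ E<E_0\}
\]
is positively invariant, and its solutions exist for all future time. Moreover $\dot H\ge-3H^2$, so $a\to\infty$. Every solution tending to the equilibrium enters $\B$, and the words dense, residual and almost every refer to initial data in $\B$. We shrink $U$ and $E_0$ when convenient. The letters $c,C$ denote positive constants that may change from line to line.

The quantity $\rho e^{\beta}a^{3\gamma}$ is conserved, and we normalise $a$ so that
\begin{equation}
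\rho=a^{-3\gamma}e^{-\beta(\phi)}.\label{rho}
\end{equation}
With $p=a^3y$, the variables $(\phi,p,a)$ are then coordinates on $\B$. The sets $a=\mathrm{const}$ will be called \emph{slices}, and a prime denotes $d/d\ln a$.

\begin{remark}\label{rem:ham}
Use \eqref{con} and \eqref{rho} to regard $\mathcal H=6a^3H$ as a function of $(\phi,p,a)$. It is smooth because $\rho>0$, and
\[
\phi'=\frac yH=\frac{\partial\mathcal H}{\partial p},\qquad
p'=\frac{a^3}{H}(-\nabla V+\rho\nabla\beta)=-\frac{\partial\mathcal H}{\partial\phi}.
\]
Hence the evolution from one slice to a later one is a symplectic embedding in the variables $(\phi,p)$. In particular it preserves volume.
\end{remark}

\subsection{Decay towards the minimum}

We call $\mu>0$ a \emph{virial exponent} of $V$ if there are a Lipschitz vector field $X$ near the origin, with $X(0)=0$, and constants $C$ and $\theta\in(0,1]$ such that
\begin{equation}
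\begin{aligned}
(X(\phi)-X(\psi))\cdot(\phi-\psi)&\le\big(1+C(|\phi|+|\psi|)^\theta\big)|\phi-\psi|^2,\\
X\cdot\nabla V&\ge(\mu-C|\phi|^\theta)V .
\end{aligned}\label{vir}
\end{equation}
We call $V$ \emph{admissible} if its order $m$ is a virial exponent.

\begin{proposition}\label{prop:class}
Every potential satisfying Assumption \ref{ass} has a virial exponent. It is admissible in each of the following cases:
\begin{enumerate}
\item[(a)] $V$ is a finite sum of non-negative homogeneous polynomials;
\item[(b)] in some smooth local coordinates $x_i$, with weights $w_i>0$, we have $V=Q+R$, where $Q$ is a polynomial of weighted degree one, $Q>0$ away from the origin, and all Taylor monomials of $R$ have weighted degree greater than one;
\item[(c)] the kernel of the Hessian at the origin has dimension at most one;
\item[(d)] $V$ is convex near the origin.
\end{enumerate}
\end{proposition}

The proof is deferred to the Appendix. We define $\gamma_\mu$ by \eqref{gm} for any $\mu>0$.

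\begin{proposition}\label{prop:decay}
Let $\mu$ be a virial exponent and $\nu=\min\{\gamma,\gamma_\mu\}$. There are $C,\kappa>0$ such that every solution in $\B$, starting at $a_0$ with $I_0=a_0^{3\nu}E(a_0)$, satisfies
\begin{equation}
E(a)\le CI_0\,a^{-3\nu},\qquad a\ge a_0.\label{decay}
\end{equation}
If $\gamma<\gamma_\mu$, then $\epsilon/\rho$ tends to zero at least as fast as a negative power of $a$. If $\gamma\ge\gamma_\mu$, then
\begin{equation}
b^{3\gamma_\mu}\epsilon(b)\le a^{3\gamma_\mu}\epsilon(a)+CI_0^{1+\kappa}a^{-3\nu\kappa},\qquad a_0\le a\le b.\label{mono}
\end{equation}
\end{proposition}

\begin{proof}
On $\B$ we have $|\phi|\le CE^{1/M}$, $|y|\le CH$ and $|\dot H|\le3H^2$. Put $\kappa=\theta/M$ and
\[
F=E-a^{-3\gamma}+\frac{6}{\mu+2}\,H\,X(\phi)\cdot y .
\]
By \eqref{rho}, $F=\epsilon+O(E^{1+\kappa})$ and
\[
(E-a^{-3\gamma})'=-3|y|^2-3\gamma\rho(1-e^\beta)=-3|y|^2+O(E^{1+\kappa}).
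\]
The function $X(\phi(t))$ is locally Lipschitz in $t$. By \eqref{sys} and \eqref{vir}, at almost every time
\[
(HX\cdot y)'=\dot X\cdot y-X\cdot\nabla V+O(|\phi|E)\le|y|^2-\mu V+CE^{1+\kappa}.
\]
Since $-3|y|^2+\frac6{\mu+2}(|y|^2-\mu V)=-3\gamma_\mu\epsilon$, we obtain
\begin{equation}
F'\le-3\gamma_\mu F+CE^{1+\kappa}.\label{F}
\end{equation}
The function $\Psi=F+a^{-3\gamma}$ equals $E(1+O(E^\kappa))$. Using $F\ge-CE^{1+\kappa}$ we find $\Psi'\le-3\nu\Psi+C\Psi^{1+\kappa}$. This is a linear inequality for $\Psi^{-\kappa}$, and for small $E_0$ it gives \eqref{decay}.

Now insert \eqref{decay} in \eqref{F} and integrate. If $\gamma<\gamma_\mu$, we get $F\le Ca^{-3\gamma-\kappa'}$ along the solution, for some $\kappa'>0$, and the same bound for $\epsilon$. If $\gamma\ge\gamma_\mu$, we get \eqref{mono}.
\end{proof}

In particular, all solutions in $\B$ tend to the equilibrium, uniformly on compact sets of data.

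\section{Dominance of the fields or of the fluid}\label{sec:dom}

\subsection{Minima of arbitrary order}

We use Gromov's theorem \cite{gromov} in the following form. If a ball of radius $r$ in $\R^{2d}$ embeds symplectically in $D\times\R^{2d-2}$, where $D$ is a disc in the plane of one pair of conjugate variables, then $\pi r^2\le\operatorname{area}D$. Thus a ball of data cannot lose its energy too quickly if the potential well is narrow in just one direction.

\begin{lemma}\label{lem:gromov}
Let $B\subset\B$ be a closed ball of radius $r$ in the variables $(\phi,p)$, lying in the slice $a=a_0$. Then the solutions starting in $B$ satisfy
\[
\max_B\epsilon(a)\ge c\,(r^2a^{-3})^{\gamma_m},\qquad a\ge a_0 .
\]
\end{lemma}

\begin{proof}
Rotate the fields and shrink $U$ so that $\partial_1^mV\ge c_0>0$ on $U$. Suppose that $\{V\le\delta\}\cap U$ meets a line parallel to the first axis in a set of measure $l>0$. This set contains $m+1$ points at mutual distances at least $l/m$. The divided difference of $V$ at these points is at least $c_0/m!$ and at most $(m+1)\delta(m/l)^m$. Therefore
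\begin{equation}
l\le C\delta^{1/m}.\label{width}
\end{equation}

Fix $a$ and let $\delta=\max_B\epsilon(a)$, which is positive. Take a smooth $\chi_0:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define
\[
\chi=\delta^{1/m}+\chi_0(V/\delta),\qquad
\tilde\phi_1=\int_0^{\phi_1}\chi(s,\phi_2,\dots,\phi_d)\,ds,\qquad \tilde\phi_j=\phi_j\quad(j\ge2).
\]
Since $\chi>0$, the map $\phi\mapsto\tilde\phi$ is a diffeomorphism of $\operatorname{int}U$ onto its image. Its cotangent lift is symplectic and has $\tilde p_1=p_1/\chi$. By \eqref{width}, $|\tilde\phi_1|\le C\delta^{1/m}$.

On the image of $B$ in the slice $a$ we have $V\le\delta$. Hence $\chi\ge1$ there, and $|\tilde p_1|\le a^3\sqrt{2\delta}$. So $(\tilde\phi_1,\tilde p_1)$ lies in a rectangle of area $Ca^3\delta^{1/2+1/m}=Ca^3\delta^{1/\gamma_m}$. An area preserving linear map takes this rectangle into a disc of comparable area. Remark \ref{rem:ham} and Gromov's theorem give $r^2\le Ca^3\delta^{1/\gamma_m}$.
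\end{proof}

\begin{theorem}\label{thm:any}
Let $V$ have order $m$.
\begin{enumerate}
\item[(i)] If $\gamma>\gamma_m$, then $\limsup\epsilon/\rho=\infty$ on a residual set of solutions.
\item[(ii)] Suppose that $\operatorname{vol}\{\phi\in U:V\le\delta\}\le C\delta^\lambda$ for all $\delta>0$. If $\gamma>2d/(d+2\lambda)$, then $\epsilon/\rho\to\infty$ for almost every solution.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For each integer $j$, the data whose solutions satisfy $\epsilon\le j\rho$ at all later times form a closed subset of $\B$. If it had an interior point, it would contain a ball $B$ in some slice. Lemma \ref{lem:gromov} would then give $c\,a^{-3\gamma_m}\le Cj\,a^{-3\gamma}$ for all large $a$, which is false. The solutions with bounded $\epsilon/\rho$ therefore form a countable union of nowhere dense sets.

(ii) In the slice $a$, the set $\{\epsilon\le\delta\}$ has $(\phi,p)$-volume at most
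\begin{equation}
Ca^{3d}\delta^{d/2+\lambda}.\label{vol}
\end{equation}
Choose $\bar\gamma$ with $2d/(d+2\lambda)<\bar\gamma<\gamma$, and take $a=2^j$ and $\delta=a^{-3\bar\gamma}$. The resulting volumes are summable in $j$. By Remark \ref{rem:ham} and the Borel-Cantelli lemma, almost every solution from a given slice has $\epsilon(2^j)>2^{-3\bar\gamma j}$ for all large $j$. As $E$ decreases, $E(a)\ge(2a)^{-3\bar\gamma}$ for all large $a$, and so $E/\rho\to\infty$. Fubini's theorem passes from the slices to $\B$.
\end{proof}

By \eqref{width} one may always take $\lambda=1/m$. In case (b) of Proposition \ref{prop:class} one may take $\lambda=\sum w_i$.

\subsection{Minima with a massive direction}

When $m=2$ the exceptional set can be controlled much better. We impose no further condition on the massless directions and no nonresonance condition on the masses.

\begin{theorem}\label{thm:massive}
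Suppose that the Hessian of $V$ at the origin is not zero and that $\gamma\ge1$. Then, outside a closed subset of $\B$ of measure zero,
\[
\liminf_{a\to\infty}a^3\epsilon>0 .
\]
For $\gamma>1$ the fields therefore dominate on an open set of full measure. If the Hessian is nondegenerate, at most one solution is exceptional.
\end{theorem}

\begin{proof}
After a rotation, $V=\frac12\sum_{j\le n}\omega_j^2\phi_j^2+O(|\phi|^3)$, with $1\le n\le d$ and $\omega_j>0$. Write $\zeta=(\xi,\eta)$ for a point of $(\phi,y)$-space. Here $\xi=(q,v)\in\R^{2n}$ consists of the massive positions and velocities, and $\eta$ of the others. Let
\[
h_2(\xi)=\tfrac12\sum_{j\le n}(v_j^2+\omega_j^2q_j^2),
\]
and let $A\xi=J\nabla h_2$ be its Hamiltonian vector field. The matrix $A$ is invertible.

Put $\vartheta=2/M\le1$. By Propositions \ref{prop:class} and \ref{prop:decay}, $H^\vartheta\le Ca^{-\kappa_1}$ for some fixed $\kappa_1>0$. Choose an integer $K$ with $K\vartheta\ge4$ and $K\kappa_1>3d+3$. Below, constants may depend on $K$ and on a compact set of data. Estimates along solutions hold for large $a$, uniformly on that set.\smallskip

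\emph{(1) A normal form for the frictionless motion.}\smallskip

The quadratic part of $\epsilon$ is $h_2$ plus the kinetic energy of the massless fields. On homogeneous polynomials, the Poisson bracket with the first is semisimple, the bracket with the second is nilpotent, and the two commute. Their sum is therefore invertible on the range of $\{h_2,\cdot\}$, which is a complement of its kernel. Birkhoff's procedure \cite{meer} then gives symplectic coordinates, tangent to the old ones and still called $(\xi,\eta)$, in which
\[
\epsilon=h(\xi,\eta)+O(|\zeta|^{K+1}),\qquad\{h,h_2\}=0,
\]
with $h$ a polynomial. Since $A$ is invertible, $h$ has no terms linear in $\xi$. Thus $h=h(0,\eta)+h_2(\xi)+O(|\zeta||\xi|^2)$. Also $h(0,\eta)\ge-C|\eta|^{K+1}$, because $\epsilon\ge0$. Hence near the origin
\begin{equation}
|\xi|^2\le C\epsilon+C|\zeta|^{K+1}.\label{xi}
\end{equation}

\emph{(2) An approximately invariant manifold.}\smallskip

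Let $Y$ and $Z$ be the vector fields $(0,y)$ and $(0,\nabla\beta)$, written in the new coordinates. We regard $H$ as an independent variable and put $\sigma=(\eta,\rho,H)$. System \eqref{sys} becomes
\[
\dot\xi=f(\xi,\sigma)+O(|\zeta|^K),\qquad\dot\sigma=g(\xi,\sigma)+O(|\zeta|^K),
\]
where
\begin{align*}
f&=J\nabla_\xi h-3HY_\xi+\rho Z_\xi,\\
g&=\big(J\nabla_\eta h-3HY_\eta+\rho Z_\eta,\ -\rho(3\gamma H+y\cdot\nabla\beta),\ -\tfrac12|y|^2-\tfrac\gamma2\rho\big).
\end{align*}
The linear part of $f$ is $A\xi+\rho Z_\xi(0)$. That of $g$ is $\mathcal N\sigma$, with $\mathcal N$ nilpotent, and does not involve $\xi$. We claim that there is a polynomial $s(\sigma)$, with $s(0)=0$, such that
\begin{equation}
f(s,\sigma)-Ds\,g(s,\sigma)=O(|\sigma|^K).\label{inv}
\end{equation}
In degree one take $s_1=-\rho A^{-1}Z_\xi(0)$. In each higher degree $k$ we must invert the operator $s_k\mapsto As_k-Ds_k\,\mathcal N\sigma$. This is possible because it is the sum of an invertible operator and a commuting nilpotent one. The form of $s_1$ gives
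\begin{equation}
\partial_\eta s,\ \partial_Hs=O(|\sigma|),\qquad\partial_\rho s=O(1).\label{Ds}
\end{equation}
Set $u=\xi-s(\sigma)=(u_q,u_v)$.\smallskip

\emph{(3) Along solutions, $|s|\le CH^{1+\vartheta}$ and $|u|\le CH$.}\smallskip

We have $|\zeta|+|\sigma|\le CH^\vartheta$, so $|\xi|\le CH$ by \eqref{xi}. Since $V$ is smooth and non-negative, $|\nabla V|\le C\sqrt V\le CH$. Hence $\dot\zeta=O(H)$, $\dot H=O(H^2)$ and $\dot\rho=O(H^3)$. By \eqref{Ds}, $Ds\,\dot\sigma=O(H^{1+\vartheta})$.

Put $\Delta g=g(\xi,\sigma)-g(s,\sigma)$. The linear part of $g$ is independent of $\xi$, so $\Delta g=O(H^\vartheta|u|)$. As $|u|\le CH+|s|$, equation \eqref{inv} gives
\[
f(s,\sigma)=Ds\,(\dot\sigma-\Delta g)+O(H^{K\vartheta})=O(H^{1+\vartheta}+H^\vartheta|s|).
\]
On the other hand $\nabla_\xi h(0,\eta)=0$ and $Y(0)=0$, so $f(s,\sigma)=As+O(H^{1+\vartheta}+H^\vartheta|s|)$. Both claims follow.\smallskip

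\emph{(4) An adiabatic invariant.}\smallskip

On the segment from $s$ to $\xi$, both the massive variables and $y$ are $O(H)$. Since $h$ has no terms linear in $\xi$, the $\eta$ and $H$ components of $\Delta g$ are $O(H|u|)$. Its $\rho$ component is $O(H^2|u|)$. By \eqref{Ds}, $Ds\,\Delta g=O(H^{1+\vartheta}|u|)$. Moreover
\[
\nabla_\xi h(s+u,\eta)-\nabla_\xi h(s,\eta)=\nabla_\xi h(u,\eta)+O(|s||u|),
\]
and the linear part of $Y_\xi$ is $(0,v)$. Therefore
\begin{align*}
\dot u&=f(\xi,\sigma)-f(s,\sigma)-Ds\,\Delta g+O(H^{K\vartheta})\\
&=J\nabla_\xi h(u,\eta)-3H(0,u_v)+O(H^{1+\vartheta}|u|+H^{K\vartheta}).
\end{align*}
The first term on the last line preserves $h_2(u)$ exactly, because $\{h,h_2\}=0$. It also equals $Au+O(H^\vartheta|u|)$. The function $P=h_2(u)+\frac32H\,u_q\cdot u_v$ is comparable to $|u|^2$, and
\begin{align*}
P'&=-3|u_v|^2+\tfrac32\Big(|u_v|^2-\sum_j\omega_j^2u_{q,j}^2\Big)+O(H^\vartheta P+H^{K\vartheta})\\
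&=-3P+O(H^\vartheta P+H^{K\vartheta}).
\end{align*}
Thus $\Lambda=a^3P$ satisfies $|\Lambda'|\le C(a^{-\kappa_1}\Lambda+a^{3-K\kappa_1})$. By Gronwall's inequality, $\Lambda$ converges uniformly on compact sets of data. Its limit $\Lambda_\infty$ is a continuous function on $\B$. If $\Lambda_\infty=0$, integration from infinity gives
\begin{equation}
|u|^2\le Ca^{-K\kappa_1}.\label{small}
\end{equation}

By \eqref{xi} and step (3), $P\le C\epsilon+CH^{2+2\vartheta}=C\epsilon+o(\epsilon+\rho)$. Since $\rho=O(a^{-3})$, it follows that $\liminf a^3\epsilon>0$ whenever $\Lambda_\infty>0$.\smallskip

\emph{(5) The closed set $\{\Lambda_\infty=0\}$ has measure zero.}\smallskip

On a slice, $\rho$ and $H$ are functions of $\zeta$ through \eqref{rho} and \eqref{con}. They satisfy $|\nabla_\zeta\rho|\le Ca^{-3\gamma}$ and $|\nabla_\zeta H|\le C$, the latter because $|\nabla_\zeta E|\le CH$. Restrict $\zeta$ to a small fixed ball and let $a$ be large. By \eqref{Ds}, the map $\xi\mapsto s(\sigma)$ at fixed $\eta$ then has Lipschitz constant at most $1/2$. So two points with the same $a$ and $\eta$ satisfy
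\begin{equation}
|\xi_1-\xi_2|\le2|u_1-u_2|.\label{lip}
\end{equation}
The set defined by \eqref{small} therefore has $(\phi,p)$-volume at most $Ca^{3d-nK\kappa_1}$, which tends to zero. By Remark \ref{rem:ham}, every compact part of $\{\Lambda_\infty=0\}$ in a slice has measure zero. We conclude by Fubini's theorem.\smallskip

\emph{(6) If $n=d$, at most one solution has $\liminf a^3\epsilon=0$.}\smallskip

Now $\eta$ is absent and we may take $\vartheta=1$. Two such solutions satisfy \eqref{small} for every large $K$. Let $D$ be the difference of their values of $(\phi,y)$ at equal $a$. By \eqref{lip}, $D$ decays faster than any power of $a$. Since $H^2\ge ca^{-6}$, step (3) and \eqref{small} give $|\phi|+|y|\le CH^2$ for both solutions. In particular $H_1$ and $H_2$ are both comparable to $a^{-3\gamma/2}$.

Write the equations as $(\phi,y)'=W/H-3(0,y)$, with $W=(y,-\nabla V+\rho\nabla\beta)$. Then
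\[
W_1-W_2=AD+O(H_1^2|D|),\qquad|W_2|\le CH_1^2,\qquad|H_1^{-1}-H_2^{-1}|\le CH_1^{-2}|D| .
\]
Hence $D'=AD/H_1+O(|D|)$, and so $|h_2(D)'|\le Ch_2(D)$. A nonzero $D$ cannot then decay faster than a fixed power of $a$. The two solutions coincide.
\end{proof}

\subsection{The exact threshold}

\begin{theorem}\label{thm:sharp}
Let $V$ be admissible of order $m$, for instance convex.
\begin{enumerate}
\item[(i)] If $\gamma<\gamma_m$, then $\epsilon/\rho\to0$ for every solution in $\B$.
\item[(ii)] If $\gamma\ge\gamma_m$, then every solution in $\B$ has a finite limit $L=\lim a^{3\gamma_m}\epsilon$, so that
\[
\epsilon/\rho=(L+o(1))\,a^{3(\gamma-\gamma_m)} .
\]
The limit $L$ is positive on a dense set.
\item[(iii)] If $\gamma\ge\gamma_m$, and either $m=2$ or the Taylor form of degree $m$ is positive definite, then $L>0$ on an open set of full measure.
\end{enumerate}
\end{theorem}

\begin{proof}
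Part (i) is Proposition \ref{prop:decay} with $\mu=m$.

For (ii), let $b$ and then $a$ tend to infinity in \eqref{mono}. This shows that the upper limit of $a^{3\gamma_m}\epsilon$ is finite and does not exceed its lower limit. Now let $B\subset\B$ be any closed ball in a slice. By Lemma \ref{lem:gromov} there are $c_B>0$ and data $x_j\in B$ whose solutions satisfy $b^{3\gamma_m}\epsilon(b)\ge c_B$ at $b=2^j$. Let $x\in B$ be a limit point of the $x_j$. Apply \eqref{mono} to $x_j$ with $a$ fixed, and pass to the limit. The solution from $x$ then satisfies
\[
a^{3\gamma_m}\epsilon(a)\ge c_B-Ca^{-3\gamma_m\kappa}
\]
for every $a\ge a_0$. Hence $L(x)\ge c_B$.

For $m=2$, part (iii) follows from Theorem \ref{thm:massive}. If the leading form is positive definite, take $X=\phi$. Then $\phi\cdot\nabla V=(m+O(|\phi|))V$, and \eqref{F} improves to $|F'+3\gamma_mF|\le CE^{1+\kappa}$. The convergence to $L$ is uniform on compact sets, so $\{L=0\}$ is closed. By \eqref{vol} with $\lambda=d/m$, the set $\{a^{3\gamma_m}\epsilon\le\delta\}$ has volume at most $C\delta^{d/\gamma_m}$ in every slice. By Remark \ref{rem:ham} and Fatou's lemma, the same bound holds for $\{L=0\}$ in the initial slice. Since $\delta$ is arbitrary, this set has measure zero.
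\end{proof}

\begin{remark}
For dust and a nondegenerate minimum, it was suggested in \cite[Remark 3]{gm} that either component may dominate generically. Theorem \ref{thm:sharp} shows that $\epsilon/\rho$ always has a finite limit, which is generically nonzero. This agrees with the uncoupled case \cite{ahu}.
\end{remark}

\subsection{A minimum whose order does not give the threshold}

Admissibility cannot be dropped from Theorem \ref{thm:sharp}. Take $d=3$, write $\phi=(x,z)$ with $z\in\R^2$ and $r=|z|$, and let
\begin{equation}
V=x^2(r^2-x^4)^2+\tfrac1{10}x^{10}+r^6,\qquad\beta=\beta(x).\label{ex}
\end{equation}
This polynomial satisfies Assumption \ref{ass}. It has order $m=6$, so $\gamma_m=3/2$.

\begin{proposition}\label{prop:ex}
For the model \eqref{ex}, the fluid dominates for every solution in $\B$ if $\gamma<10/7$. If $\gamma>10/7$, there is a nonempty open set of solutions for which $\epsilon$ is comparable to $a^{-30/7}$, and hence $\epsilon/\rho\to\infty$.
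\end{proposition}

\begin{proof}
The field $X=(x/2,z)$ gives $X\cdot\nabla V=5V+r^6$. So $5$ is a virial exponent, with $\gamma_5=10/7$, and the first claim follows from Proposition \ref{prop:decay}.

Let $\gamma>10/7$. The angular momentum $\ell=a^3(z_1\dot z_2-z_2\dot z_1)$ is conserved. Put $\tau=r^2/x^4$ and $\Pi(\tau)=(\tau-1)^2+\frac1{10}$. The weighted arithmetic-geometric mean inequality gives
\begin{equation}
\epsilon\ge x^{10}\Pi(\tau)+\frac{\ell^2}{2a^6\tau x^4}\ge|\ell|^{10/7}a^{-30/7}\Theta(\tau),\label{amgm}
\end{equation}
where
\[
\Theta(\tau)=\Big(\frac72\Big)^{2/7}\Big(\frac7{10}\Big)^{5/7}\Big(\frac{\Pi(\tau)^2}{\tau^5}\Big)^{1/7}.
\]
At $\tau=\frac12,1,2$ the quotient $\Pi^2/\tau^5$ equals $3.92$, $0.01$ and $1.21/32$ respectively. Thus $\Theta(1)<\Theta_*:=\min\{\Theta(\frac12),\Theta(2)\}$.

Choose data at a large $a_0$ with $\ell=1$, $\tau=1$, $\dot x=\dot r=0$ and $x^{14}=2a_0^{-6}$. The second inequality in \eqref{amgm} is then an equality, and $r^6=O(a_0^{-36/7})$. As $a_0\to\infty$ we have $a_0^{30/7}\epsilon(a_0)\to\Theta(1)$, while $I_0$ stays bounded. For $a_0$ large enough, \eqref{mono} yields
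\[
a^{30/7}\epsilon(a)<|\ell|^{10/7}\Theta_*\qquad\text{for all }a\ge a_0,
\]
both for these data and for all nearby ones. By \eqref{amgm}, $\tau$ can never reach $\frac12$ or $2$. Note that $r\ne0$ because $\ell\neq0$, so $x$ cannot vanish while $\tau$ is bounded. Hence $\tau$ stays in $(\frac12,2)$, and \eqref{amgm} bounds $a^{30/7}\epsilon$ from below.
\end{proof}

\section{Discussion}

We have examined the competition between a coupled fluid and any number of scalar fields near a zero minimum of finite type. For admissible potentials the threshold depends only on the steepest direction of the well. It does not depend on the coupling, the number of fields or the flatter directions. Within this class the suggestion of \cite{gm}, that the sign of the pressure decides, is correct precisely when at least one field is massive. If all fields are massless then $\gamma_m\ge4/3$, and dust always dominates.

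The lower bounds on the scalar energy do not require admissibility. They come from the symplectic character of the evolution, and so they need no information on whether the oscillations are regular or chaotic. The upper bounds depend on the shape of the well. In the example \eqref{ex}, angular momentum traps the fields in a curved valley, where they dilute more slowly than the order of the potential suggests.

Two questions are not settled here. First, suppose that $m>2$ and that the leading form is only semidefinite. For $\gamma$ between $\gamma_m$ and the threshold of Theorem \ref{thm:any}(ii), our genericity statements are topological, and we have not shown that the fields dominate almost everywhere. Second, for potentials that are not admissible we prove that the fluid dominates only when $\gamma<\gamma_\mu$ for some virial exponent $\mu$. We have not determined the largest such exponent in general.

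\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:class}]
\emph{(1) Existence of a virial exponent.}\smallskip

Let $T$ be the Taylor polynomial of $V$ of degree $M$, so that $T\ge c|\phi|^M$ near the origin. It suffices to find a Lipschitz field $X$ with $X(0)=0$ and $X\cdot\nabla T\ge T$. Indeed, then $X\cdot\nabla V\ge V-C|\phi|^{M+1}\ge V/2$ near the origin, and dividing $X$ by its Lipschitz constant gives \eqref{vir} with some $\mu>0$. A polynomial has finitely many critical values. We may therefore choose $U$ so that the origin is the only zero and the only critical point of $T$ in $U$.

We use the finiteness principle of Fefferman and Shvartsman \cite[Theorem 1.1]{fs}. Let $\Gamma$ assign a nonempty compact convex subset of $\R^d$ to each point of a metric space. Suppose that the restriction of $\Gamma$ to every set of at most $2^d$ points has a selection with Lipschitz constant at most $L_0$. Then $\Gamma$ has a Lipschitz selection.

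We apply this on $U$ to
\[
\Gamma(x)=\{w:\ |w|\le L_0|x|,\ w\cdot\nabla T(x)\ge T(x)\}.
\]
We must find $L_0$ such that any $k=2^d$ points $x_i\in U$ admit vectors $w_i$ with
\begin{equation}
w_i\cdot\nabla T(x_i)\ge T(x_i),\qquad|w_i|\le L_0|x_i|,\qquad|w_i-w_j|\le L_0|x_i-x_j|.\label{sel}
\end{equation}
Consider the set of $(x_1,\dots,x_k,\delta)\in U^k\times(0,1]$ for which \eqref{sel} has no solution with $L_0=1/\delta$. By the Tarski-Seidenberg theorem it is semialgebraic. If no $L_0$ works, its closure meets $\delta=0$. The curve selection lemma \cite{bcr} then provides an analytic arc $(x_i(t),\delta(t))$, with $\delta(0)=0$, that lies in this set for small $t>0$.

Let $\chi$ be a smooth function that vanishes near the origin and equals one near each nonzero $x_i(0)$. Put
\[
X_0=2\chi\,\frac{T\,\nabla T}{|\nabla T|^2},\qquad w_i=2t\,\frac{dx_i}{dt}+X_0(x_i(t)).
\]
Any analytic vector function $\psi$ satisfies $|t\,d\psi/dt|\le C|\psi|$ for small $t$. So the last two conditions in \eqref{sel} hold with a constant independent of $t$. If $x_i(0)=0$, then $T(x_i(t))$ is analytic, non-negative and zero at $t=0$. For small $t$ this gives
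\[
w_i\cdot\nabla T(x_i)=2t\,\frac d{dt}T(x_i)\ge T(x_i).
\]
If $x_i(0)\ne0$, then $w_i\cdot\nabla T(x_i)\to2T(x_i(0))>T(x_i(0))$. Thus \eqref{sel} is solvable along the arc with a bounded constant, which contradicts $\delta(t)\to0$.\smallskip

\emph{(2) Cases (a), (b) and (c).}\smallskip

In case (a), take $X=\phi$ and use Euler's identity.

In case (b), order the weights so that $w_1\ge\dots\ge w_d$. Every Taylor monomial of $V$ has ordinary degree at least $1/w_1$, and $Q$ contains $x_1^{1/w_1}$. Hence $m=1/w_1$. An invertible triangular substitution $x_j\mapsto\sum_{i\le j}t_{ji}x_i$ preserves the form (b), since it adds to each variable only variables of equal or higher weight. By the Gram-Schmidt process we may therefore assume that $\partial\phi/\partial x$ is orthogonal at the origin.

Let $X=m\sum w_ix_i\,\partial/\partial x_i$. In the coordinates $\phi$, its derivative at the origin is symmetric with eigenvalues $mw_i\le1$. This gives the first inequality in \eqref{vir}. Since $|x_i|\le CQ^{w_i}$, Taylor's theorem shows that $R$ and $X\cdot\nabla R$ are $O(Q^{1+\delta})$ for some $\delta>0$. Together with $X\cdot\nabla Q=mQ$, this gives the second inequality.

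In case (c), the splitting lemma gives coordinates in which $V=x_1^2+\dots+x_{d-1}^2+\varphi(x_d)$. By Assumption \ref{ass}, $\varphi$ has a minimum of finite order, so (b) applies.\smallskip

\emph{(3) Case (d).}\smallskip

A convex function of finite type has the form (b). This is a theorem of Schulz \cite{schulz}, and we include a short argument. By convexity, the sets $S_k=\{v:V(tv)=o(t^k)\text{ as }t\to0\}$ are linear subspaces. They decrease with $k$, and $S_M=\{0\}$. Choose a basis $e_i$ adapted to this flag, with coordinates $x_i$, and let $m_i$ be the order of $V$ along $e_i$. Then $S_k$ is spanned by the $e_i$ with $m_i>k$. Convexity gives
\[
0\le V\le\frac1d\sum_iV(d\,x_ie_i)\le C\sum_i|x_i|^{m_i}.
\]
With the weights $w_i=1/m_i$, there are therefore no Taylor monomials of weighted degree less than one. The part of weighted degree one is $Q=\lim_{t\to0^+}t^{-1}V(t^{w_1}x_1,\dots,t^{w_d}x_d)$, a non-negative convex polynomial.

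The zero set of $Q$ is convex and contains the whole line through any two of its points, so it is a subspace. It is invariant under the weighted dilations. If it were not trivial, it would contain a vector $v\neq0$ spanned by basis vectors with one common value $m_i=k$. But then $V(tv)=o(t^k)$, so $v\in S_k$, which is impossible. Hence $Q>0$ away from the origin.
\end{proof}

\end{document}
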